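\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\W{\mathbb W}
\def\d{\mathrm d}\def\1{\mathbf 1}\def\<{\langle}\def\>{\rangle}
\def\F{\mathscr F}\def\B{\mathscr B}\def\L{\mathscr L}\def\S{\mathscr S}
\def\PD{\mathscr P_D}\def\ep{\varepsilon}

\title{\bf Bismut Formula and Sharp Gradient Estimates for Singular Killed SDEs on Arbitrary Open Sets, with Application to DDSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For non-degenerate SDEs with singular drifts, the local Bismut formula for the Dirichlet semigroup is proved on every open set. It yields $L^p$ gradient estimates of optimal order for all $p>1$. When the Lipschitz part of the drift is bounded on the boundary, the Lipschitz estimate up to the boundary holds if and only if the Gaussian processes with frozen coefficients have linearly decaying survival probabilities. The same condition is necessary and sufficient for the total variation--Wasserstein estimate for singular killed DDSDEs. Under it, a Bismut formula is derived for the derivative in the initial distribution.
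\end{abstract}

\section{Introduction}

Bismut's formula \cite{B} expresses the gradient of a diffusion semigroup without differentiating the test function. Elworthy and Li \cite{EL} gave a martingale proof. Thalmaier \cite{T} localized it by means of a random control which vanishes at the exit time of a domain, and Thalmaier and Wang \cite{TW} constructed controls giving explicit estimates. On the whole space, the formula is now available for singular drifts \cite{XXZZ,HRW} and for singular distribution dependent SDEs (DDSDEs) \cite{W1,R}.

Let $D\subset\R^d$ be open, $D\ne\emptyset,\R^d$, and put $\rho(x):={\rm dist}(x,D^c)$. Wang and Zhao \cite{WZ} proved the local formula for the Dirichlet semigroup $P_t^D$ when the coefficients are locally Lipschitz and $\partial D$ is uniformly of class $C^{3+\alpha}$ ($C^{2+\alpha}$ in the time homogeneous case). On such domains, and for singular drifts which are bounded near $\partial D$, they deduced
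\begin{equation}\label{old}
|\nabla P_t^Df|\le\frac{c(p)}{\sqrt t\,(\rho\wedge1)}(P_t^D|f|^p)^{1/p},\qquad p>2.
\end{equation}
They also studied the killed DDSDE introduced in \cite{W2},
\begin{equation}\label{DD}
\d X_t=\1_{\{t<\tau(X)\}}\big\{b_t(X_t,\L^D_{X_t})\d t+\sigma_t(X_t)\d W_t\big\},\qquad t\in[0,T].
\end{equation}
Here $W$ is a Brownian motion, $\tau(X)$ is the exit time from $D$, and $\L^D_\xi$ is the restriction to $D$ of the law of $\xi$. It belongs to the set $\PD$ of sub-probability measures on $D$. Let $P_t^{D*}$ be the map $\L^D_{X_0}\mapsto\L^D_{X_t}$, let $\|\mu\|_{var}:=\sup_{|f|\le1}|\mu(f)|$, and let
$$\hat\W_1(\mu,\nu):=\inf\big\{\E[1\wedge|\xi-\xi'|]:\ \xi,\xi'\in\bar D,\ \L^D_\xi=\mu,\ \L^D_{\xi'}=\nu\big\}.$$
For regular coefficients, \cite{WZ} gives
\begin{equation}\label{TVW}
\|P_t^{D*}\mu-P_t^{D*}\nu\|_{var}\le\frac c{\sqrt t}\hat\W_1(\mu,\nu).
\end{equation}
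For singular coefficients it gives only a weaker inequality, in which the Euclidean distance is replaced by that of the metric $(\rho\wedge1)^{-2}|\d x|^2$.

In this paper the drift may be singular up to the boundary, and we prove the following.
\begin{enumerate}
\item The local Bismut formula holds for singular SDEs on \emph{every} open set, for the whole class of controls considered in \cite{WZ} (Theorem \ref{T1}).
\item On every open set and for \emph{every} $p>1$, \eqref{old} holds with $\sqrt t\wedge\rho$ in place of the product $\sqrt t(\rho\wedge1)$ (Theorem \ref{T2}).
\item The function $P_t^Df$, extended by zero, has Lipschitz constant $O(t^{-1/2}\|f\|_\infty)$ \emph{if and only if} a condition {\bf(G)} on driftless Gaussian processes holds (Theorem \ref{T3}). In this case
$$|\nabla P_t^Df|\le\frac{c(p)}{\sqrt t}\Big(1+\frac{\sqrt t}\rho\Big)^{1/p}(P_t^D|f|^p)^{1/p},\qquad 1<p\le\infty.$$
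Convex domains and uniformly $C^{1,{\rm Dini}}$ domains satisfy {\bf(G)}.
\item For singular killed DDSDEs, {\bf(G)} is necessary and sufficient for \eqref{TVW} (Theorem \ref{T5}). Under {\bf(G)}, the derivative of $P_t^{D*}\mu$ in $\mu$ is given by a Bismut formula (Theorem \ref{T6}).
\end{enumerate}
The equivalences refer to estimates which are uniform in the starting time. In items 2--4 the Lipschitz part of the drift is assumed to be bounded on $\partial D$, which is automatic if $\partial D$ is bounded. Section \ref{sharp} shows that this assumption cannot be dropped, and that the rates and the range of $p$ are optimal.

For $p=\infty$, interior estimates can also be obtained by PDE methods; see \cite{XXZ} for singular unbounded coefficients. Estimates up to a smooth boundary are in \cite{FMP,PW}. Linear boundary decay under an exterior Dini condition is classical, also with unbounded drifts; see \cite{N}, and \cite{AT} for the history and for moduli of continuity in $C^1$ domains. What item 3 adds is a criterion valid for all open sets, together with the sharp $L^p$ bound. Derivative formulas of a different kind for killed diffusions in dimension one appear in \cite{FKL,CK}.

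Our proof of the Bismut formula follows the martingale scheme of \cite{EL,T}. That scheme leaves a remainder at the boundary, which \cite{WZ} removes by a global gradient bound. No such bound holds on a general open set. We bound the gradient by a negative moment of the exit time instead, and every admissible control compensates for this quantity. The criterion {\bf(G)} comes from a pathwise version of the classical freezing of coefficients.

We use the localized spaces of \cite{XXZZ}. Let
$$\|F\|_{\tilde L^p_q}:=\sup_{z\in\R^d}\Big(\int_0^T\|F_t\|^q_{L^p(B(z,1))}\d t\Big)^{1/q},\qquad
\mathscr K:=\Big\{(p,q)\in(2,\infty)^2:\frac dp+\frac2q<1\Big\}.$$
Let $\S$ be the class of finite sums $F=\sum_iF^i$ with $0\le F^i\in\tilde L^{p_i}_{q_i}$ and $(p_i,q_i)\in\mathscr K$. A family is \emph{bounded in} $\S$ if its members have such decompositions with the same exponents and bounded norms. For random variables, $\|\cdot\|_k$ is the norm of $L^k(\P)$. Constants $c$ may change from line to line.

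Section 2 treats killed SDEs, and Section 3 treats killed DDSDEs.

\section{Bismut formula and gradient estimates}

Consider the SDE
\begin{equation}\label{E}
\d X_t=b_t(X_t)\d t+\sigma_t(X_t)\d W_t,\qquad t\in[0,T],
\end{equation}
on $\R^d$, and write $a:=\sigma\sigma^*$ and $\zeta:=\sigma^*a^{-1}$.

\begin{enumerate}\item[{\bf(A)}]\emph{$a$ and $a^{-1}$ are bounded, and $a_t$ is uniformly continuous, uniformly in $t$. Moreover, $\sigma_t$ is weakly differentiable, and $b=b^{(0)}+b^{(1)}$ with
$$\sup_t\big\{|b^{(0)}_t(0)|+\|\nabla b_t^{(0)}\|_\infty\big\}<\infty,\qquad |b^{(1)}|+\|\nabla\sigma\|\in\S.$$}
\end{enumerate}

In \cite{WZ} the last condition is stated for $\nabla a$. One can then take $\sigma=\sqrt a$, which does not change the law of the solution.

Under {\bf(A)}, \eqref{E} has a unique strong solution $X^x_{s,\cdot}$ starting from $x$ at time $s$. It is strong Markov, with transition operators $P_{s,t}$. We use three known facts on the whole space. For one singular drift term, see \cite[Theorem 2.1, its proof, and Remark 2.1]{W1}, which extends \cite{XXZZ}; for finite sums, see \cite[Proposition 5.2]{HRW}. The constants are uniform in $(s,x)$ and over drifts with the same bounds in {\bf(A)}. Below, $k\ge1$ is arbitrary.
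\begin{enumerate}
\item[(F1)] The limit $\nabla_vX^x_{s,\cdot}:=\lim_{\ep\downarrow0}\ep^{-1}(X^{x+\ep v}_{s,\cdot}-X^x_{s,\cdot})$ exists in $L^k(\Omega;C([s,T];\R^d))$, and $\|\sup_r|\nabla_vX^x_{s,r}|\|_k\le c_k|v|$.
\item[(F2)] For $g\in\B_b(\R^d)$ and $s<t$,
$$\nabla_vP_{s,t}g(x)=\frac1{t-s}\E\Big[g(X^x_{s,t})\int_s^t\<\zeta_r(X^x_{s,r})\nabla_vX^x_{s,r},\d W_r\>\Big].$$
Hence $P_{s,t}g$ is Lipschitz, and $|\nabla P_{s,t}g|\le c_p(t-s)^{-1/2}(P_{s,t}|g|^p)^{1/p}$ for $p>1$.
\item[(F3)] (Krylov and Khasminskii estimates.) For $F$ in a bounded subset of $\S$, the variables $\int_s^tF_r(X^x_{s,r})^2\d r$ have uniformly bounded exponential moments of each order. Their $L^k$ norms are at most $c_k(t-s)^{2\kappa}$ for some $\kappa>0$.
\end{enumerate}
The power of $t-s$ in (F3) comes from H\"older's inequality in time, since $\mathscr K$ is open.

Fix $q_0\in(2,\infty]$, and put
$$\vartheta:=1-1/q_0,\qquad\Gamma(x):=\|b^{(0)}_\cdot(x)\|_{L^{q_0}([0,T])}.$$
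The function $\Gamma$ is Lipschitz. By (F3) and the BDG and Gronwall inequalities,
\begin{equation}\label{inc}
\Big\|\sup_{r\in[s,s+h]}|X^x_{s,r}-x|\Big\|_k\le c_k\big(\sqrt h+h^\vartheta\Gamma(x)\big).
\end{equation}
Finally, let $\tau_{s,x}:=\inf\{r\ge s:X^x_{s,r}\notin D\}$, with $\inf\emptyset=\infty$, and
$$P^D_{s,t}f(x):=\E\big[\1_{\{t<\tau_{s,x}\}}f(X^x_{s,t})\big],\qquad x\in\R^d,\ f\in\B_b(D).$$
Thus $P^D_{s,t}f=0$ on $D^c$. We write $P_t^D=P^D_{0,t}$.

\subsection{Bismut formula on an arbitrary open set}

\begin{thm}\label{T1}
Assume {\bf(A)}. For $0\le s<t\le T$ and $f\in\B_b(D)$, the function $P^D_{s,t}f$ is differentiable in $D$. Let $x\in D$, and let $\beta$ be an adapted absolutely continuous real process such that
\begin{equation}\label{beta}
\beta_s=1,\qquad\beta_r=0\ \text{ for }r\ge t\wedge\tau_{s,x},\qquad
\E\Big(\int_s^t|\beta_r'|^2\d r\Big)^{q/2}<\infty\ \text{ for some }q>1.
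\end{equation}
Then for all $v\in\R^d$,
\begin{equation}\label{BF}
\nabla_vP^D_{s,t}f(x)=-\E\Big[\1_{\{t<\tau_{s,x}\}}f(X^x_{s,t})\int_s^t\beta_r'\big\<\zeta_r(X^x_{s,r})\nabla_vX^x_{s,r},\d W_r\big\>\Big].
\end{equation}
\end{thm}

The next lemma takes the place of the boundary regularity theory used in \cite{WZ}.

\begin{lem}\label{L1}
Assume {\bf(A)}. Fix $t$ and $f$, and let $u_s:=P^D_{s,t}f$.
\begin{enumerate}
\item[$(1)$] For $s<t$, $u_s$ is differentiable in $D$, and for every $q>1$,
\begin{equation}\label{cap}
|\nabla u_s(x)|\le c_q\|f\|_\infty\big\|(t\wedge\tau_{s,x}-s)^{-1/2}\big\|_q,\qquad x\in D.
\end{equation}
The right side is bounded on compact subsets of $[0,t)\times D$.
\item[$(2)$] Let $X=X^x_{0,\cdot}$ and $\tau=\tau_{0,x}$. In the martingale representation $\1_{\{t<\tau\}}f(X_t)=u_0(x)+\int_0^t\<Z_r,\d W_r\>$ we have
\begin{equation}\label{Z}
\zeta_r^*(X_r)Z_r=\1_{\{r<\tau\}}\nabla u_r(X_r),\qquad\d r\otimes\P\text{-a.e.}
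\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $|f|\le1$. Put $h_n:=2^{-n}(t-s)$, $s_n:=s+h_n$ and $\xi:=(t\wedge\tau_{s,x}-s)^{-1/2}$. By \eqref{inc}, for every $k$,
\begin{equation}\label{exit}
\P(\tau_{s,x}\le s+h)=O(h^k),\quad\text{uniformly in $s$ and locally uniformly in }x\in D.
\end{equation}
So $\|\xi\|_q$ is locally bounded.

(a) Let $g_0:=u_t$ and $g_n:=u_{s_n}-P_{s_n,s_{n-1}}u_{s_{n-1}}$ for $n\ge1$. By the Markov property,
$$|u_r(y)-P_{r,r'}u_{r'}(y)|\le\P(\tau_{r,y}\le r'),\qquad r<r'\le t,\ y\in\R^d.$$
This has two consequences. First, $\sum_{n\le N}P_{s,s_n}g_n=P_{s,s_N}u_{s_N}\to u_s$ on $D$. Second, for $p\in(1,q)$ and $n\ge1$,
$$P_{s,s_n}|g_n|^p(x)\le\P(\tau_{s,x}\le s_{n-1})\le\P(\xi\ge\lambda_n),\qquad\lambda_n:=(2h_n)^{-1/2}.$$
The bound by $\P(\xi\ge\lambda_n)$ also holds for $n=0$, where this probability is $1$. Hence (F2) gives
$$|\nabla P_{s,s_n}g_n(x)|\le c\lambda_n\min\big\{1,(\|\xi\|_q/\lambda_n)^{q/p}\big\}.$$
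Since $q/p>1$, these bounds are summable locally uniformly in $x$, with sum at most $c\|\xi\|_q$. Thus $u_s$ is locally Lipschitz, its directional derivatives exist and satisfy \eqref{cap}, and $\nabla_vu_s=\lim_n\nabla_vP_{s,s_n}u_{s_n}$.

(b) The variable $\Delta_n:=\1_{\{s_n<\tau_{s,x}\}}u_{s_n}(X^x_{s,s_n})-u_s(x)$ is centered. So the local Lipschitz bound, \eqref{inc} and \eqref{exit} give
$$\|\Delta_n\|_2\le\big\|\1_{\{s_n<\tau_{s,x}\}}u_{s_n}(X^x_{s,s_n})-u_{s_n}(x)\big\|_2=O(\sqrt{h_n}).$$
Apply (F2) to $\nabla_vP_{s,s_n}u_{s_n}(x)$. The stochastic integral is centered, so by \eqref{exit} we may replace $u_{s_n}(X^x_{s,s_n})$ by $\Delta_n$ in the limit. By (F1), replacing $\nabla_vX^x_{s,r}$ by $v$ changes the integral by $o(\sqrt{h_n})$ in $L^2$. Therefore
\begin{equation}\label{cov}
\nabla_vu_s(x)=\lim_{n\to\infty}\frac1{h_n}\E\Big[\Delta_n\int_s^{s_n}\<\zeta_r(X^x_{s,r})v,\d W_r\>\Big].
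\end{equation}
This is linear in $v$. Since $u_s$ is locally Lipschitz, it is differentiable, which proves (1).

(c) In the setting of (2), $\1_{\{r<\tau\}}u_r(X_r)=u_0(x)+\int_0^r\<Z,\d W\>$. By \eqref{cov}, the Markov property and It\^o's isometry, for each $s<t$,
$$\frac1{h_n}\E\Big[\int_s^{s_n}\zeta_r^*(X_r)Z_r\d r\,\Big|\,\F_s\Big]\to\1_{\{s<\tau\}}\nabla u_s(X_s)\quad\text{a.s.}$$
If $s$ is a Lebesgue point of the $L^2(\P)$-valued map $r\mapsto\zeta_r^*(X_r)Z_r$, the left side converges in $L^2$ to $\zeta_s^*(X_s)Z_s$. This proves \eqref{Z}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may take $s=0$ and $|f|\le1$, and we use the notation of Lemma \ref{L1}(2). For large $n$ let
$$\eta_n:=(t-1/n)\wedge\inf\{r:\rho(X_r)\le1/n\text{ or }|X_r|\ge n\}.$$
Then $\eta_n<t\wedge\tau$ and $\eta_n\uparrow t\wedge\tau$. Put $U_r:=\<\nabla u_r(X_r),\nabla_vX_r\>$ for $r<t\wedge\tau$.

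(a) Let $\eta\le\eta_n$ be a stopping time, and let $X^\ep$ and $\tau^\ep$ correspond to the initial point $x+\ep v$. By the strong Markov property,
$$\frac{u_0(x+\ep v)-u_0(x)}\ep=\E\,\frac{\1_{\{\eta<\tau^\ep\}}u_\eta(X^\ep_\eta)-u_\eta(X_\eta)}\ep.$$
By (F1), the event $\{\sup|X^\ep-X|\ge\frac1{2n}\}$ has probability $O(\ep^2)$, so it does not contribute to the limit. Off this event $\eta<\tau^\ep$, and by Lemma \ref{L1}(1) the quotient is bounded by $c_n\ep^{-1}\sup|X^\ep-X|$. It is therefore uniformly integrable, and it converges to $U_\eta$ in probability. Hence $\E U_\eta=U_0$.

Since $\eta$ is arbitrary, $\E[U_{\eta_n}|\F_r]=U_r$ on $\{r<\eta_n\}$. Writing $\beta_{\eta_n}=1+\int_0^t\1_{\{r<\eta_n\}}\beta_r'\d r$ and using Fubini's theorem, we get
\begin{equation}\label{ibp}
\E[\beta_{\eta_n}U_{\eta_n}]=\nabla_vu_0(x)+\E\int_0^{\eta_n}\beta_r'U_r\d r.
\end{equation}

(b) Let $I_r:=\int_0^r\beta'\<\zeta(X)\nabla_vX,\d W\>$. By \eqref{beta} and (F1), $\sup_r|I_r|\in L^{q_1}$ for $1<q_1<q$. The martingale $\int\<Z,\d W\>$ is bounded, so \eqref{Z} gives
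$$\E\int_0^{\eta_n}\beta_r'U_r\d r=\E[\1_{\{t<\tau\}}f(X_t)I_{\eta_n}]\to\E[\1_{\{t<\tau\}}f(X_t)I_t].$$

(c) It remains to show that the left side of \eqref{ibp} tends to $0$. Let $H_n:=(\int_{\eta_n}^{t\wedge\tau}|\beta_r'|^2\d r)^{1/2}$, so that $\|H_n\|_q\to0$. Since $\beta_{t\wedge\tau}=0$,
$$|\beta_{\eta_n}|\,(t\wedge\tau-\eta_n)^{-1/2}\le H_n.$$
As $\beta_{\eta_n}$ is $\F_{\eta_n}$-measurable, \eqref{cap} and the strong Markov property yield
$$|\beta_{\eta_n}|\,|\nabla u_{\eta_n}(X_{\eta_n})|\le c\,\E\big[|\beta_{\eta_n}|^q(t\wedge\tau-\eta_n)^{-q/2}\big|\F_{\eta_n}\big]^{1/q}\le c\,\E[H_n^q|\F_{\eta_n}]^{1/q}.$$
By H\"older's inequality and (F1), $\E|\beta_{\eta_n}U_{\eta_n}|\le c|v|\,\|H_n\|_q\to0$.
\end{proof}

\subsection{Gradient estimate on an arbitrary open set}

The following condition concerns only the Lipschitz part of the drift.
\begin{enumerate}\item[{\bf(B)}]\emph{$\sup_{\partial D}\Gamma<\infty$, for some choice of $q_0\in(2,\infty]$.}\end{enumerate}
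For $p=\infty$ we read $(P^D_{s,t}|f|^p)^{1/p}$ as $\|f\|_\infty$.

\begin{thm}\label{T2}
Assume {\bf(A)}. For $0\le s<t\le T$ and $x\in D$, let
\begin{align*}
h&:=\min\big\{t-s,\ \rho(x)^2,\ (\rho(x)/\Gamma(x))^{1/\vartheta}\big\},\\
Q&:=\sup\big\{P^D_{r,t}1(y):\ s\le r\le(s+t)/2,\ |y-x|\le\rho(x)/2\big\}\le1.
\end{align*}
For every $p\in(1,\infty]$ there is $c(p)$, independent of $D$, such that for all $s,t,x$ and $f\in\B_b(D)$,
\begin{equation}\label{G1}
|\nabla P^D_{s,t}f(x)|\le\frac{c(p)}{\sqrt h}\,Q^{1-1/p}\big(P^D_{s,t}|f|^p(x)\big)^{1/p}.
\end{equation}
If {\bf(B)} also holds, then, with a constant depending on $D$ only through $\sup_{\partial D}\Gamma$,
\begin{equation}\label{G2}
|\nabla P^D_{s,t}f(x)|\le\frac{c(p)}{\sqrt{t-s}\wedge\rho(x)}\,Q^{1-1/p}\big(P^D_{s,t}|f|^p(x)\big)^{1/p}.
\end{equation}
\end{thm}

\begin{rem}
Condition {\bf(B)} holds if $\partial D$ or $b^{(0)}$ is bounded. It also holds in the setting of \eqref{old}, where $\partial D$ is uniformly smooth and $b$ is bounded near it. To see this, average $b^{(0)}=b-b^{(1)}$ over an interior tangent ball of fixed radius and take $q_0=\min_iq_i$. For time independent coefficients, boundedness of $b$ near $\partial D$ is not listed among the hypotheses in \cite{WZ}, but it is used in the proof of \eqref{old}. Example (4) in Section \ref{sharp} shows that some such condition is needed in that case too.
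\end{rem}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $X=X^x_{s,\cdot}$, $\tau=\tau_{s,x}$ and $\rho=\rho(x)$. As in \cite{TW}, we use a control which accelerates as the process moves outwards. Our construction needs only \eqref{inc}.

(a) Let $T_n$ be the first time that $|X-x|\ge(1-2^{-n})\rho/2$, so that $T_0=s$. Let $N$ be the first $n\ge1$ with $T_n\ge T_{n-1}+8^{-n}h$. For $|y-x|\le\rho/2$, the choice of $h$ gives
$$\sqrt{8^{-n}h}+(8^{-n}h)^\vartheta\Gamma(y)\le c\,8^{-n/2}\rho.$$
On $\{N>n\}$, the process moves by at least $2^{-n-1}\rho$ within time $8^{-n}h$ after $T_{n-1}$. By \eqref{inc} and the strong Markov property, $\P(N>n)\le c_k2^{-nk/2}$ for every $k$. So each moment of $8^N$ is bounded by a constant.

Let $\beta$ start from $1$ and decrease at speed $8^n/h$ on $[T_{n-1},T_n)$, until the time $\eta$ at which it reaches $0$. Put $\beta=0$ afterwards. Then
$$\eta\le T_{N-1}+8^{-N}h\le T_N\wedge(s+h/7),\qquad\int_s^t|\beta_r'|^2\d r\le8^N/h.$$
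In particular, \eqref{beta} holds, $\eta<\tau$ and $|X_\eta-x|\le\rho/2$.

(b) For this $\beta$, the stochastic integral $I$ in \eqref{BF} is $\F_\eta$-measurable, and $\|I\|_k\le c_k|v|/\sqrt h$ by (F1). Let $p'$ be the conjugate exponent of $p$. Then
$$\E[\1_{\{t<\tau\}}|I|^{p'}]=\E\big[|I|^{p'}P^D_{\eta,t}1(X_\eta)\big]\le Q\,\E|I|^{p'}.$$
H\"older's inequality in \eqref{BF} now gives \eqref{G1}.

Under {\bf(B)} we have $\Gamma(x)\le c(1+\rho)$. Since $1/\vartheta\le2$ and $t-s\le T$, this implies $h\ge c\min\{t-s,\rho^2\}$, and \eqref{G2} follows.
\end{proof}

\subsection{Gradient estimate up to the boundary}

Let $G^x_{s,r}:=x+\int_s^r\sigma_l(x)\d W_l$. This is the Gaussian process obtained by deleting the drift and freezing the noise at the starting point.

\begin{enumerate}\item[{\bf(G)}]\emph{There is $K\ge1$ such that
$$\P\big(G^x_{s,r}\in D\text{ for all }r\in[s,t]\big)\le\frac{K\rho(x)}{\sqrt{t-s}},\qquad0\le s<t\le T,\ x\in D.$$}
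\end{enumerate}

If $\sigma$ does not depend on time, {\bf(G)} is a statement about Brownian motion in the sets $a(x)^{-1/2}D$.

\begin{thm}\label{T3}
Assume {\bf(A)} and {\bf(B)}. The following are equivalent, with constants uniform in $0\le s<t\le T$.
\begin{enumerate}
\item[$(1)$] Condition {\bf(G)} holds.
\item[$(2)$] $P^D_{s,t}1\le c\rho/\sqrt{t-s}$.
\item[$(3)$] $|P^D_{s,t}f(x)-P^D_{s,t}f(y)|\le c\|f\|_\infty|x-y|/\sqrt{t-s}$ for all $x,y\in\R^d$ and $f\in\B_b(D)$.
\end{enumerate}
In this case, for every $p\in(1,\infty]$,
\begin{equation}\label{G3}
|\nabla P^D_{s,t}f|\le\frac{c(p)}{\sqrt{t-s}}\Big(1+\frac{\sqrt{t-s}}\rho\Big)^{1/p}(P^D_{s,t}|f|^p)^{1/p}\quad\text{on }D.
\end{equation}
Under {\bf(G)}, the constants depend on the drift only through the bounds in {\bf(A)} and {\bf(B)}.
\end{thm}

These statements involve only laws, so in the proof we take $\sigma=\sqrt a$. Then
$$\ep_\delta:=\sup\{\|\sigma_r(y)-\sigma_r(z)\|:r\in[0,T],\ |y-z|\le\delta\}\to0\quad\text{as }\delta\downarrow0.$$
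We decrease $\kappa$ so that $\kappa\le\vartheta-\frac12$ and $2\kappa\le1-\frac d{p_i}-\frac2{q_i}$ for all exponents in {\bf(A)}.

We shall run the diffusion and the Gaussian process with the same noise. Each time the process with known survival probability is killed, we restart it from the position of the other one. The next lemma describes one such step.

\begin{lem}\label{L2}
Assume {\bf(A)} and {\bf(B)}. Let $K\ge1$, $\delta\le1$, $0<t-r\le\delta$, $y\in D$ and $\rho(y)\vee|y-z|\le R\le\delta$. Put $X:=X^y_{r,\cdot}$ and $G:=y+\int_r^\cdot\sigma_l(z)\d W_l$. Let $\eta$ be a stopping time with values in $[r,t]$ such that $\P(\eta>r+h)\le K\rho(y)/\sqrt h$ for all $h>0$. Then $O:=|X_\eta-y|+|G_\eta-y|$ satisfies
\begin{align}
\E O^2&\le c_K\rho(y),\label{S1}\\
\E\sqrt{|X_\eta-G_\eta|\,(R+O)}&\le c_K\sqrt{\delta^\kappa+\ep_\delta}\,\sqrt{\rho(y)R}.\label{S2}
\end{align}
\end{lem}

\begin{proof}
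(a) Let ${\rm dist}(w,\partial D)\le2$, so that $\Gamma(w)\le c$. We claim that for all $(s,x)$ and $h\le1$,
\begin{equation}\label{frz}
\Big\|\sup_{s'\in[s,s+h]}\Big|X^x_{s,s'}-x-\int_s^{s'}\sigma_l(w)\d W_l\Big|\Big\|_2\le ch^\kappa\ell,\qquad\ell:=\sqrt h+|x-w|.
\end{equation}
By \eqref{inc}, $S:=\sup_{[s,s+h]}|X^x_{s,\cdot}-w|$ satisfies $\|S\|_2\le c\ell$. By (F3), the drift contributes at most $c(h^\vartheta+h\ell+h^{1/2+\kappa})\le ch^\kappa\ell$.

For the noise, write $\|\nabla\sigma\|\le\sum_iF^i$. Morrey's inequality in $B(w,1)$ and the boundedness of $\sigma$ give
$$\|\sigma_l(x')-\sigma_l(w)\|\le c|x'-w|+c\sum_i|x'-w|^{1-d/p_i}\|F^i_l\|_{L^{p_i}(B(w,1))},\qquad x'\in\R^d.$$
So the noise contributes at most $c\sqrt h\,\ell+c\sum_ih^{1/2-1/q_i}\ell^{1-d/p_i}$. This is at most $ch^\kappa\ell$ because $\ell\ge\sqrt h$, which proves \eqref{frz}.

(b) Write $\rho=\rho(y)$, and set
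$$h_n:=2^{-n}(t-r),\quad r_n:=r+h_n,\quad\pi_n:=1\wedge\frac\rho{\sqrt{h_n}},\quad m_n:=\sqrt{h_n\pi_n}.$$
Then $\P(\eta>r_{n+1})\le c\pi_n$, $m_{n+1}\le2^{-1/4}m_n$ and $m_0^2\le\rho$.

Let $\alpha_n:=\|X_{\eta\wedge r_n}-y\|_2+\|G_{\eta\wedge r_n}-y\|_2$. The increments between $\eta\wedge r_{n+1}$ and $\eta\wedge r_n$ vanish unless $\eta>r_{n+1}$. Conditioning on $\F_{r_{n+1}}$, and using \eqref{inc} with $\Gamma(x)\le c(1+|x-y|)$, we get
$$\alpha_n\le(1+c\sqrt{h_n})\alpha_{n+1}+cm_n.$$
Since $\alpha_n\to0$, it follows that $\alpha_n\le c\sum_{j\ge n}m_j\le cm_n$. The case $n=0$ is \eqref{S1}.

(c) We estimate the increments of $X-G$ in the same way. If $h_n>R^2$, use \eqref{frz} with $w=z$, noting that $|y-z|\le\sqrt{h_n}$. If $h_n\le R^2$, use it with $w=y$, together with $\|\sigma(y)-\sigma(z)\|\le\ep_\delta$. Since $\alpha_{n+1}\le cm_n$, this gives
$$\|(X-G)_{\eta\wedge r_n}-(X-G)_{\eta\wedge r_{n+1}}\|_2\le c\big(h_n^\kappa+\ep_\delta\1_{\{h_n\le R^2\}}\big)m_n.$$
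We have $\sum_{h_j\le R^2}m_j\le c\sqrt{\rho R}$. When $h_n>R^2\ge\rho^2$, also $\sqrt{\rho R}=m_n(R^2/h_n)^{1/4}$. Summing the increments, we obtain
$$\|(X-G)_{\eta\wedge r_n}\|_2\le ce_nm_n,\qquad e_n:=h_n^\kappa+\ep_\delta\,(1\wedge R^2/h_n)^{1/4}.$$
Now split the expectation in \eqref{S2} over the events $\{r_{n+1}<\eta\le r_n\}$, and apply H\"older's inequality with exponents $2,4,4$. The expectation is at most
$$c\sum_n\pi_n^{1/2}(e_nm_n)^{1/2}(R\pi_n^{1/2}+m_n)^{1/2}=c\sum_n\sqrt{e_n}\,\pi_nh_n^{1/4}(R+\sqrt{h_n})^{1/2}.$$
The terms with $h_n\le R^2$ add up to at most
$$c\sqrt{(\delta^\kappa+\ep_\delta)R}\,\sum_n\min\{h_n^{1/4},\rho h_n^{-1/4}\}\le c\sqrt{(\delta^\kappa+\ep_\delta)R\rho}.$$
The other terms add up to at most $c\rho\sum_{h_n>R^2}\sqrt{e_n}\le c\rho\sqrt{\delta^\kappa+\ep_\delta}$. Since $\rho\le\sqrt{\rho R}$, \eqref{S2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
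(a) We prove $(1)\Rightarrow(2)$ and $(2)\Rightarrow(1)$ together. Fix $(s,x)$, and define a process $Y$ and comparison processes $Y^{r,y}$ by
$$\begin{array}{lll}
Y:=X^x_{s,\cdot},&Y^{r,y}:=G^y_{r,\cdot}&\text{if (1) is assumed},\\[2pt]
Y:=G^x_{s,\cdot},&Y^{r,y}:=X^y_{r,\cdot}&\text{if (2) is assumed}.
\end{array}$$
In both cases $Y^{r,y}$ stays in $D$ on $[r,r+h]$ with probability at most $K\rho(y)/\sqrt h$. We must prove a bound of the same form for $Y$.

Fix $\delta$ so that $c_K\sqrt{\delta^\kappa+\ep_\delta}\le1/4$ in \eqref{S2}. Survival probabilities decrease in $t$ and are at most $1$. So it suffices to treat $t-s\le\delta$ and $\rho(x)\le\delta/2$.

Put $R(y):=\rho(x)+|y-x|\ge\rho(y)$ and $\theta_0:=s$. Given $\theta_k$, let
$$A_k:=\{\theta_k<t,\ Y_{\theta_k}\in D,\ R(Y_{\theta_k})\le\delta\},\qquad V_k:=\1_{A_k}\sqrt{\rho(Y_{\theta_k})R(Y_{\theta_k})}.$$
On $A_k$, let $\theta_{k+1}$ be the minimum of $t$ and the exit time from $D$ of $Y^{\theta_k,Y_{\theta_k}}$. Off $A_k$, let $\theta_{k+1}:=\theta_k$.

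Condition on $\F_{\theta_k}$, and write $(r,y)=(\theta_k,Y_{\theta_k})$. On $A_k$, the process $Y$ and the comparison process are the two processes of Lemma \ref{L2}, with $R=R(y)$ and $\eta=\theta_{k+1}$. Here $z=y$ in the first case and $z=x$ in the second. On $A_{k+1}$ the comparison process is on $\partial D$ at time $\eta$, so
$$\rho(Y_\eta)\le|X_\eta-G_\eta|,\qquad R(Y_\eta)\le R+O.$$
Hence \eqref{S2} gives $\E V_{k+1}\le\frac14\E V_k$, and so
$$\E[\1_{A_k}\rho(Y_{\theta_k})]\le\E V_k\le4^{-k}\rho(x).$$
It follows that $V_k\to0$ a.s., and that the stopping time $\theta:=\lim_k\theta_k$ satisfies
\begin{equation}\label{th}
\P(\theta\ge s+h)\le\sum_{k\ge0}\P(\theta_{k+1}-\theta_k>2^{-k-2}h)\le\sum_{k\ge0}\frac{K4^{-k}\rho(x)}{\sqrt{2^{-k-2}h}}\le\frac{c\rho(x)}{\sqrt h}.
\end{equation}

Suppose that $Y$ stays in $D$ on $[s,t]$. Then $\rho(Y)$ has a positive minimum on this interval. Since $V_k\to0$, some $A_k$ fails, and hence $\theta=t$ or $|Y_\theta-x|>\delta/2$. The first event is controlled by \eqref{th}. Moreover, \eqref{th} allows us to apply \eqref{S1} with $(r,y,z,\eta)=(s,x,x,\theta)$, so the second event has probability at most $c\delta^{-2}\rho(x)$. This proves the required bound for $Y$.

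(b) Assume (2). Then the quantity $Q$ in Theorem \ref{T2} satisfies $Q\le c(\sqrt{t-s}\wedge\rho(x))/\sqrt{t-s}$, so \eqref{G2} gives \eqref{G3}. If the segment $[x,y]$ lies in $D$, then (3) follows from \eqref{G3} with $p=\infty$. Otherwise $\rho(x)+\rho(y)\le|x-y|$, and (3) follows from (2).

Finally, (3) implies (2) by taking $f=1$ and $y$ a nearest boundary point to $x$.
\end{proof}

We next verify {\bf(G)} under an exterior Dini condition, by a barrier argument of classical type; compare \cite{N,AT}.

\begin{prop}\label{P1}
Let $a$ and $a^{-1}$ be bounded, let $r_0\in(0,1/2]$, and let $\omega\ge0$ be nondecreasing with $\int_0^1\omega(l)l^{-1}\d l<\infty$. Suppose that each $x\in D$ with $\rho(x)<r_0$ has a nearest point $z\in\partial D$ and a unit vector $n$ such that
$$\<y-z,n\>\ge-|y-z|\,\omega(|y-z|)$$
for all $y$ in the component of $D\cap B(z,r_0)$ containing $x$. Then {\bf(G)} holds. In particular, {\bf(G)} holds for convex domains, for open sets with a uniform exterior ball condition, and for uniformly $C^{1,{\rm Dini}}$ domains.
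\end{prop}

\begin{proof}
Take $z=0$, and let $k(r):=1+9\int_0^1\omega(l)(r+l)^{-2}\d l$. This function is nonincreasing and integrable on $(0,1)$, so $rk(r)\to0$ as $r\downarrow0$. It satisfies $r|k'|+r^2|k''|\le8k$. Restricting the integral to $[r,2r]$ gives $k(r)\ge1+\omega(r)/r$ for $r\le1/2$.

Put $\psi(y):=\<y,n\>+|y|^2k(|y|)$, and fix a small $r_1\le r_0$ depending only on $\omega$ and $r_0$. We may assume $\rho(x)<r_1$. On the component $U$ of $D\cap B(0,r_1)$ containing $x$,
$$|y|^2\le\psi\le2|y|,\qquad\tfrac12\le|\nabla\psi|\le\tfrac32,\qquad\|\nabla^2\psi\|\le ck(|y|)\le ck(\psi/2).$$
Let $w:=\Phi\circ\psi$, where $\Phi(0)=0$ and $\Phi'(r)=\exp\{-\Lambda\int_0^rk(l/2)\d l\}$. For a large constant $\Lambda$,
$${\rm tr}(a_r(x)\nabla^2w)=\Phi'(\psi)\big\{{\rm tr}(a_r(x)\nabla^2\psi)-\Lambda k(\psi/2)\<a_r(x)\nabla\psi,\nabla\psi\>\big\}\le0\quad\text{on }U.$$
Also $c\le\Phi'\le1$ on $[0,1]$, with $c>0$.

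Up to the exit time $\eta$ of $G:=G^x_{s,\cdot}$ from $U$, It\^o's formula gives $0\le w(G_r)\le w(x)+M_r$. Here $M$ is a martingale with $M_s=0$ and $\d\<M\>_r\ge c\,\d r$. By a time change and the reflection principle, $\P(\eta>t)\le cw(x)/\sqrt{t-s}$. By optional stopping, $\P(\eta\le t,|G_\eta|=r_1)\le cw(x)/r_1^2$. Survival in $D$ up to time $t$ implies one of these two events, and $w(x)\le2\rho(x)$.
\end{proof}

\subsection{Sharpness}\label{sharp}

In the following examples $\sigma=I$ and $T=1$. In (1)--(3) the drift is zero.

(1) \emph{The factor in \eqref{G3} and the range of $p$.} Let $D=(0,\infty)$. For $x\le\sqrt t$ we have $P_t^D1(x)\asymp x/\sqrt t$ and $(P_t^D1)'(x)\asymp t^{-1/2}$. For $x>\sqrt t$ and $f=\1_{(x,\infty)}$ we have $(P_t^Df)'(x)\ge(2\pi t)^{-1/2}$. So \eqref{G3} is attained up to a constant, for every $p$ and every $(t,x)$. No estimate holds for $p=1$, because the Dirichlet heat kernel satisfies $\partial_x\log p_t^D(x,y)\to\infty$ as $y\to\infty$.

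(2) \emph{The factor $1/\rho$ in \eqref{G2}.} Let $D=\{x\in\R^3:|x|>\ep\}$ with $\ep\le1$. Then
$$P_1^D1(x)=1-\frac\ep{|x|}\P(|W_1^1|>|x|-\ep).$$
At $|x|=2\ep$ the gradient is at least $c/\rho(x)$, with $c>0$ independent of $\ep$. So over all open sets the factor cannot be improved, even for $p=\infty$.

(3) \emph{The Dini condition.} Let $d\ge2$ and $D=\{(y',y_d):y_d>-\varphi(|y'|)\}$, where $\varphi\ge0$ is convex and $1$-Lipschitz with $\varphi(0)=0$. Since $D^c$ is convex, comparison with half-spaces gives $P_1^D1\ge c(\rho\wedge1)$. Also $\rho(y',0)\ge\varphi(|y'|)/\sqrt2$. Start at $\ep e_d$ and apply the strong Markov property on hitting $\{y_d=0\}$. The Poisson kernel of the half-space gives
$$P_1^D1(\ep e_d)\ge c\ep\int_\ep^1\varphi(r)r^{-2}\d r.$$
So {\bf(G)} fails whenever $\int_0^1\varphi(r)r^{-2}\d r=\infty$. This happens for some $C^1$ domains.

(4) \emph{Condition {\bf(B)} and the term with $\Gamma$ in \eqref{G1}.} Let $d=2$ and $b(x)=(x_1,0)$. Let $D$ be the complement of the closed unit discs centered at $(10^n,-1)$, $n\ge1$. This domain is uniformly smooth and satisfies {\bf(G)}.

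Put $N=10^n$, and start from $x^\pm=(N-3,\pm\lambda N^{-1/2})$. The first coordinate is $e^r(N-3+\int_0^re^{-l}\d W_l^1)$. With probability tending to $1$, it crosses $[N-1,N+1]$ before time $6/N$, does not return, and stays in $[N-4,3N]$ up to time $1$. Before time $6/N$ the second coordinate moves by $O(N^{-1/2})$. Hence, for a large fixed $\lambda$ and all large $n$,
$$P_1^D1(x^+)\ge3/4,\qquad P_1^D1(x^-)\le1/4.$$
So $|\nabla P_1^D1|\ge c\sqrt N$ at a point where $\rho\asymp1$ and $\Gamma\asymp N$. This matches \eqref{G1} with $q_0=\infty$. It also shows that \eqref{old}, \eqref{G2} and Theorem \ref{T3} all fail without {\bf(B)}.

\section{Gradient estimate and Bismut formula for killed DDSDEs}

We return to \eqref{DD}, with measurable coefficients defined for all $x\in\R^d$. We write $0$ for the zero measure.

\begin{enumerate}\item[{\bf(C)}]\emph{The pair $(b(\cdot,0),\sigma)$ satisfies {\bf(A)}, and
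$$|b_t(x,\mu)-b_t(x,\nu)|\le\int_DH_t(x,y)\,|\mu-\nu|(\d y),\qquad H_t(x,y):=F_t(x)+J_t(x-y),$$
where $F\in\S$ and $0\le J\in L^q([0,T];L^p(\R^d))$ for some $(p,q)\in\mathscr K$.}
\end{enumerate}

Since $\hat\W_1(\mu,\nu)\le\|\mu-\nu\|_{var}$, the case $J=0$ already contains the singular drifts of \cite[Section 3.3]{WZ}. The term $J$ allows unbounded convolution kernels.

For a measurable flow $m=(m_t)$ of finite signed measures, Young's inequality gives
\begin{equation}\label{Fm}
\int_DH_t(x,y)|m_t|(\d y)=\|m_t\|_{var}F^m_t(x),
\end{equation}
where the family $\{F^m\}$ is bounded in $\S$. So, for measurable flows $\mu=(\mu_t)$ in $\PD$, the drifts $b^\mu_t:=b_t(\cdot,\mu_t)$ satisfy {\bf(A)} uniformly, with the same Lipschitz part. Let $X^\mu$ and $P^{D,\mu}_{s,t}$ be the corresponding solution of \eqref{E} and its Dirichlet semigroup.

\subsection{Well-posedness}

As in \cite{WZ}, well-posedness means strong existence, pathwise uniqueness, and uniqueness of the flow $(\L^D_{X_t})$ among weak solutions with given $\L^D_{X_0}$. We follow the fixed point argument of \cite[Section 3.1]{WZ}.

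\begin{thm}\label{T4}
Under {\bf(C)}, \eqref{DD} is well-posed for every open set $D$.
\end{thm}

\begin{proof}
Fix $X_0$ with $\L^D_{X_0}=\gamma$, and define $(\Phi_t\mu)(f):=\gamma(P^{D,\mu}_{0,t}f)$. The solutions of \eqref{DD} are exactly the processes $X^\mu$ stopped on leaving $D$, with $\mu$ a fixed point of $\Phi$. By (F3), Girsanov's theorem and Pinsker's inequality,
$$\|\Phi_t\mu-\Phi_t\nu\|^2_{var}\le c\,\E\int_0^tF_r^{\mu-\nu}(X_r^\nu)^2\|\mu_r-\nu_r\|_{var}^2\d r.$$
Applying (F3) on intervals of length $1/\lambda$ gives
$$\E\int_0^te^{-2\lambda(t-r)}F_r^{\mu-\nu}(X_r^\nu)^2\d r\le c\lambda^{-2\kappa}.$$
So, for large $\lambda$, $\Phi$ is a contraction in the complete metric $\sup_te^{-\lambda t}\|\mu_t-\nu_t\|_{var}$.
\end{proof}

\subsection{Gradient estimate}

Let $P^{D*}_{s,t}$ be the solution map of \eqref{DD} started at time $s$. Define
$$\mathbf d(\mu,\nu):=\sup\big\{|\mu(g)-\nu(g)|:\ g|_{D^c}=0,\ |g(x)-g(y)|\le1\wedge|x-y|\big\}.$$
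Clearly $\mathbf d\le\hat\W_1$. Distances of this type, in which the boundary acts as a reservoir, go back to \cite{FG}; see \cite{Gw} for the heat flow on $C^2$ domains.

\begin{thm}\label{T5}
Assume {\bf(C)}, and let $b(\cdot,0)$ satisfy {\bf(B)}. If {\bf(G)} holds, then
\begin{equation}\label{NL}
\|P^{D*}_{s,t}\mu-P^{D*}_{s,t}\nu\|_{var}\le\frac c{\sqrt{t-s}}\,\mathbf d(\mu,\nu),\qquad0\le s<t\le T,\ \mu,\nu\in\PD.
\end{equation}
Conversely, if \eqref{NL} holds, even with $\hat\W_1$ in place of $\mathbf d$, then {\bf(G)} holds.
\end{thm}

\begin{proof}
(a) Let $\mu,\nu$ be two flows, and apply Lemma \ref{L1}(2) to $X=X^\mu$. Under the Girsanov measure for $\xi_r:=\{\zeta_r(b_r^\nu-b_r^\mu)\}(X_r)$, the process $\tilde W:=W-\int\xi\,\d r$ is a Brownian motion and $X$ has drift $b^\nu$. Both the density and $\int_0^t|Z_r|^2\d r$ have moments of all orders, so $\int\<Z,\d\tilde W\>$ is a martingale under the new measure. Taking expectations in the representation of $\1_{\{t<\tau\}}f(X_t)$ and using \eqref{Z}, we obtain
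\begin{equation}\label{Duh}
P^{D,\nu}_{0,t}f=P^{D,\mu}_{0,t}f+\int_0^tP^{D,\nu}_{0,r}\<b_r^\nu-b_r^\mu,\nabla P^{D,\mu}_{r,t}f\>\d r.
\end{equation}

(b) Let $\nu_r=P_r^{D*}\nu_0$, and let $F$ range over a bounded subset of $\S$. By (F3), $\int_s^{s+h}\nu_r(F_r)\d r\le ch^{1/2+\kappa}$. We claim that
\begin{equation}\label{Vol}
\sqrt t\int_0^t\frac{e^{-\lambda(t-r)}}{\sqrt{r(t-r)}}\,\nu_r(F_r)\,\d r\le c\lambda^{-\kappa},\qquad\lambda\ge1.
\end{equation}
Indeed, split $(0,t)$ into the intervals $[h/2,h]$ and $[t-h,t-h/2]$, where $h=2^{-j}t$ and $j\ge1$. Each contributes at most $ch^\kappa e^{-\lambda h/2}$, and these bounds add up to at most $c\lambda^{-\kappa}$.

(c) Assume {\bf(G)}. We may take $s=0$. Let $\mu_t=P_t^{D*}\mu_0$ and $\nu_t=P_t^{D*}\nu_0$. By \eqref{Duh},
\begin{equation}\label{Duh2}
(\nu_t-\mu_t)(f)=(\nu_0-\mu_0)(P^{D,\mu}_{0,t}f)+\int_0^t\nu_r\big(\<b_r^\nu-b_r^\mu,\nabla P^{D,\mu}_{r,t}f\>\big)\d r.
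\end{equation}
Theorem \ref{T3}(3) holds for $P^{D,\mu}$, uniformly in $\mu$. Together with \eqref{Fm}, it gives
$$\|\nu_t-\mu_t\|_{var}\le\frac c{\sqrt t}\mathbf d(\mu_0,\nu_0)+c\int_0^t\frac{\nu_r(F_r^{\nu-\mu})}{\sqrt{t-r}}\|\nu_r-\mu_r\|_{var}\d r.$$
Put $[m]_\lambda:=\sup_te^{-\lambda t}\sqrt t\,\|m_t\|_{var}$. Then $[\nu-\mu]_\lambda$ is finite, and \eqref{Vol} yields
$$[\nu-\mu]_\lambda\le c\,\mathbf d(\mu_0,\nu_0)+c\lambda^{-\kappa}[\nu-\mu]_\lambda.$$
Taking $\lambda$ large proves \eqref{NL}.

(d) For the converse, let $\mu^\ep$ be the flow starting from $\ep\delta_x$ at time $s$, and compare it with the zero flow. Since $\hat\W_1(\ep\delta_x,0)\le\ep\rho(x)$, we get
$$P^{D,\mu^\ep}_{s,t}1(x)\le c\rho(x)/\sqrt{t-s}.$$
The flow $\mu^\ep$ has mass at most $\ep$. By the Girsanov estimate in the proof of Theorem \ref{T4}, the left side tends to $P^{D,0}_{s,t}1(x)$ as $\ep\downarrow0$. Now Theorem \ref{T3} gives {\bf(G)}.
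\end{proof}

\subsection{Bismut formula}

To differentiate in the initial distribution, we assume that $b$ has a linear functional derivative. No regularity in $x$ or $y$ is required.

\begin{enumerate}\item[{\bf(D)}]\emph{There is a measurable $\R^d$-valued function $\partial b_t(x,\mu)(y)$, continuous in $\mu$ for $\|\cdot\|_{var}$ and bounded in norm by $H_t(x,y)$, such that
$$b_t(x,\nu)-b_t(x,\mu)=\int_0^1\!\!\int_D\partial b_t(x,\mu+\theta(\nu-\mu))(y)\,(\nu-\mu)(\d y)\,\d\theta$$
whenever $H_t(x,\cdot)\in L^1(\mu+\nu)$.}
\end{enumerate}

Fix $\mu_0\in\PD$ and $\phi\in L^1(D\to\R^d;\mu_0)$, and put
$$\mu_t:=P_t^{D*}\mu_0,\qquad\mu_t^\ep:=P_t^{D*}\big((\mu_0\circ({\rm id}+\ep\phi)^{-1})|_D\big).$$
Let $X^x$ solve \eqref{E} with drift $b^\mu$ and $X_0^x=x$, and let $\tau_x$ be its exit time from $D$. For a signed measure $m$, write $k_rm(x):=\int_D\partial b_r(x,\mu_r)(y)\,m(\d y)$.

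\begin{thm}\label{T6}
Assume {\bf(C)}, {\bf(D)} and {\bf(G)}, and let $b(\cdot,0)$ satisfy {\bf(B)}. For $t\in(0,T]$, the limit $m_t:=\lim_{\ep\downarrow0}\ep^{-1}(\mu_t^\ep-\mu_t)$ exists in total variation, and
$$\|m_t\|_{var}\le\frac c{\sqrt t}\,\mu_0(|\phi|).$$
For $f\in\B_b(D)$ and any controls $\beta^x$ satisfying \eqref{beta} with $s=0$,
\begin{equation}\label{NB}
\begin{split}
m_t(f)={}&-\int_D\E\Big[\1_{\{t<\tau_x\}}f(X_t^x)\int_0^t(\beta_r^x)'\big\<\zeta_r(X_r^x)\nabla_{\phi(x)}X_r^x,\d W_r\big\>\Big]\mu_0(\d x)\\
&+\lim_{\delta\downarrow0}\int_D\E\Big[\1_{\{t<\tau_x\}}f(X_t^x)\int_\delta^t\big\<(\zeta_r\,k_rm_r)(X_r^x),\d W_r\big\>\Big]\mu_0(\d x).
\end{split}
\end{equation}
Moreover, $m$ is the only measurable flow satisfying \eqref{NB} with $\sup_t\sqrt t\|m_t\|_{var}<\infty$. In particular, it is linear in $\phi$.
\end{thm}

\begin{proof}
Write $S_{r,t}:=P^{D,\mu}_{r,t}$, and fix a sequence $\ep_i\downarrow0$.

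(a) Define signed measures by
$$\ell_t^i(f):=\int_D\frac{S_{0,t}f(x+\ep_i\phi(x))-S_{0,t}f(x)}{\ep_i}\mu_0(\d x),\qquad\ell_t(f):=\mu_0(\nabla_\phi S_{0,t}f).$$
By Theorem \ref{T3}, their norms are at most $c\mu_0(|\phi|)/\sqrt t$. We claim that $\|\ell_t^i-\ell_t\|_{var}\to0$.

Let $|f_i|\le1$. The functions $g_i:=S_{t/2,t}f_i$ are uniformly Lipschitz, so every subsequence has a further subsequence converging pointwise to some $g$. For $x\in D$ and $v=\phi(x)$, put
$$\Lambda_i(g):=\ep_i^{-1}\{S_{0,t/2}g(x+\ep_iv)-S_{0,t/2}g(x)\}-\nabla_vS_{0,t/2}g(x).$$
Then $\Lambda_i(g)\to0$. By \eqref{G2} with $p=2$ and Theorem \ref{T3}(3), for large $i$ in the subsequence,
$$|\Lambda_i(g_i-g)|\le c_{t,x,v}\big(S_{0,t/2}|g_i-g|^2(x)+\ep_i\big)^{1/2}\to0.$$
So $\Lambda_i(g_i)\to0$. Dominated convergence in $x$ gives $(\ell_t^i-\ell_t)(f_i)\to0$ along the subsequence, and the claim follows.

(b) For a flow $m$, let
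$$(\mathcal Tm)_t(f):=\int_0^t\mu_r\big(\<k_rm_r,\nabla S_{r,t}f\>\big)\d r.$$
By Theorem \ref{T3}, \eqref{Fm} and \eqref{Vol}, $[\mathcal Tm]_\lambda\le c\lambda^{-\kappa}[m]_\lambda$. So for large $\lambda$ the equation $m=\ell+\mathcal Tm$ has exactly one solution with $[m]_\lambda<\infty$, and $[m]_\lambda\le c\mu_0(|\phi|)$.

This equation is \eqref{NB}. Indeed, the first terms agree by Theorem \ref{T1}, and the second terms agree by \eqref{Z} and It\^o's isometry on $[\delta,t]$.

(c) Let $m$ be this solution, and put $\mu^i:=\mu^{\ep_i}$ and $n^i:=\ep_i^{-1}(\mu^i-\mu)-m$. It remains to prove that $\|n_t^i\|_{var}\to0$. By \eqref{NL}, $\sqrt r\|n_r^i\|_{var}$ is bounded, and $\|\mu_r^i-\mu_r\|_{var}\to0$ for $r>0$.

Define $k_r^i$ like $k_r$, with the kernel $\int_0^1\partial b_r(x,\mu_r+\theta(\mu_r^i-\mu_r))(y)\d\theta$. By \eqref{Duh2} and {\bf(D)},
\begin{equation}\label{err}
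\begin{split}
\|n_t^i\|_{var}\le\|\ell_t^i-\ell_t\|_{var}+c\int_0^t\Big\{&\|n_r^i\|_{var}\,\mu_r^i(F_r^{n^i})+\|m_r\|_{var}\,|\mu_r^i-\mu_r|(F_r^m)\\
&+\mu_r\big(|(k_r^i-k_r)m_r|\big)\Big\}\frac{\d r}{\sqrt{t-r}}.
\end{split}
\end{equation}
The integral of the last term tends to $0$ by dominated convergence.

For the other two terms we use the following fact. Let $\{F^{(i)}\}$ be bounded in $\S$, and let $\alpha_r^i$ be measures with $0\le\alpha_r^i\le c(\mu_r^i+\mu_r)$ and $\alpha_r^i(D)\to0$ for each $r>0$. Then
\begin{equation}\label{UI}
\int_0^t\frac{\alpha_r^i(F_r^{(i)})}{\sqrt{r(t-r)}}\d r\to0.
\end{equation}
To see this, note that $\{(F^{(i)})^{1+\gamma}\}$ is bounded in $\S$ for small $\gamma>0$, because $\mathscr K$ is open. Use $F^{(i)}\le N+N^{-\gamma}(F^{(i)})^{1+\gamma}$ and \eqref{Vol}, and let first $i\to\infty$ and then $N\to\infty$.

Let $A:=\sup_re^{-\lambda r}\sqrt r\limsup_i\|n_r^i\|_{var}<\infty$. Apply \eqref{UI} to
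$$\alpha_r^i=|\mu_r^i-\mu_r|\qquad\text{and to}\qquad\alpha_r^i=\big(\sqrt r\|n_r^i\|_{var}-e^{\lambda r}A\big)^+\mu_r^i.$$
Then \eqref{err} and \eqref{Vol} give
$$\limsup_i\|n_t^i\|_{var}\le cA\sup_i\int_0^t\frac{e^{\lambda r}\mu_r^i(F_r^{n^i})}{\sqrt{r(t-r)}}\d r\le c\lambda^{-\kappa}A\,\frac{e^{\lambda t}}{\sqrt t}.$$
Thus $A\le c\lambda^{-\kappa}A$, so $A=0$ for large $\lambda$.
\end{proof}

\end{document}
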